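# Projection Pursuit Regression is NP-Hard in Fixed Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the computational complexity of fitting data with a sum of $k$ ridge functions. This task is known as projection pursuit regression, and it includes the training of two-layer neural networks with an arbitrary activation function. To our knowledge, hardness in fixed dimension has been known only for prescribed activations that are piecewise linear or piecewise constant. We prove NP-hardness in three dimensions when the univariate profiles are learned, either as cubic splines or as Lipschitz functions. The same holds for networks with GELU, erf, or arctan activation and, under randomized reductions, for the logistic function, tanh, softplus, and SiLU. No bound on the network weights is assumed. Finally, we obtain a dichotomy for all Pfaffian activations defined over the rationals: in every fixed dimension $d\ge3$, training is in P if the activation is a polynomial, and it is NP-hard under randomized reductions otherwise.

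## 1 Introduction

A *ridge function* depends on its multivariate input only through one linear form. Friedman and Stuetzle [8] proposed sums of few ridge functions as a regression model, under the name *projection pursuit regression*. Both the directions and the univariate functions are estimated from the data. This is usually done one term at a time or by local search, with no guarantee of global optimality. We ask whether such a guarantee is affordable when the data have few coordinates.

Formally, let $\mathcal G$ be a set of functions $\mathbb R\to\mathbb R$, called *profiles*. A *$k$-term model* over $\mathcal G$ is a map

$$f\colon\mathbb R^d\to\mathbb R,\qquad f(\mathbf x)=\sum_{j=1}^k g_j(\mathbf w_j\cdot\mathbf x),$$

with $g_j\in\mathcal G$ and $\mathbf w_j\in\mathbb R^d$. For an activation function $\sigma$, let $\mathcal G_\sigma$ consist of all functions $t\mapsto a\sigma(ct+b)+a_0$. The $k$-term models over $\mathcal G_\sigma$ are exactly the two-layer networks with $k$ hidden neurons and an output bias. We consider the following decision problem.

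> **Ridge-Fit($\mathcal G$)**
>
> **Input:** Data points $(\mathbf x_1,y_1),\dots,(\mathbf x_n,y_n)\in\mathbb Q^d\times\mathbb Q$, a number $k$, and a rational $\gamma\ge0$.
>
> **Question:** Is there a $k$-term model $f$ over $\mathcal G$ with $\sum_{i=1}^n(f(\mathbf x_i)-y_i)^2\le\gamma$?

Blum and Rivest [3] proved hardness of training threshold networks and asked what happens for sigmoids. Jones [16], Vu [26], and Šíma [25] gave hardness results for sigmoids, but their reductions let $d$ grow with the instance. For ReLU and threshold activations, Froese and Hertrich [9] showed NP-hardness already for $d=2$.

Their proof charges every breakline of the fitted function to one neuron. This accounting fails for learned profiles, where a single term can pay for many parallel breaklines. It also fails for smooth activations, which have no breaklines and which they leave outside the scope of their paper. In both settings, large terms can cancel, so a model need not resemble its summands. To our knowledge, the following two questions have been open.

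**Question 1:** Can projection pursuit regression with learned profiles be solved in polynomial time for constant $d$?

**Question 2:** Which smooth activations allow polynomial-time training for constant $d$?

We prove a general hardness theorem for $d=3$ (Theorem 1). Unless $\mathrm P=\mathrm{NP}$, it answers Question 1 negatively for cubic splines (Corollary 9), and a second argument does so for Lipschitz profiles (Theorem 14). The general theorem also covers the standard smooth activations (Corollaries 10 and 12). We then answer Question 2 for all rational Pfaffian activations and $d\ge3$: the polynomials are the only tractable ones, unless NP has randomized polynomial-time algorithms (Theorem 13).

Our starting point is the selection gadget of Froese and Hertrich [9]. They place data on three lines so that each line exhibits as many breakpoints as there are neurons. Every neuron is then seen exactly once on each line, and the only remaining freedom is how the three sightings are joined. We keep this exact budget, but use three *planes* and count *directions* in place of breakpoints. The main new step is a finite gadget that forces a prescribed direction to occur, whatever the profiles and however large the weights.

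**Implications and Limitations.** We comment on what the results do and do not cover.

*Input Dimension.* Appending zero coordinates extends all hardness results to every $d\ge3$. We do not settle $d\le2$.

*Approximation.* For sigmoids, our labels lie in $\{0,\dots,k\}$, and it is hard to distinguish arbitrarily small error from error $1/4$ at some point. After scaling the labels to $[0,1]$, this is a gap of $1/(16k^2n)$ in mean squared error. Theorem 14 also has an inverse polynomial gap. For ReLU-like activations and in Theorem 13, the gap is exponentially small relative to the labels.

*Randomness.* Random bits are used only to choose a set of sample positions that depends on $k$. They are unnecessary if univariate models have polynomially many sign changes. We do not know such a bound for the logistic function.

*Precision.* All coordinates have polynomial bit-length, but except in Theorem 14 the data points may be exponentially close to each other.

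*Other Models.* We prove nothing about periodic activations or deeper networks, and we do not claim membership in NP.

**Related Work.** Arora et al. [1] train two-layer ReLU networks in polynomial time for fixed $k$ and $d$. Bertschinger et al. [2] prove $\exists\mathbb R$-completeness for ReLU networks with two inputs and two outputs. Lee [20] shows that minimizing the number of ReLUs in two hidden layers is NP-hard in every fixed dimension. Hankala et al. [13] relate sigmoid training on general architectures to the existential theory of the reals with exponentiation. Doron-Arad and Mossel [6] prove a different dichotomy between activations, for deep networks in the bit model. The dividing line in Theorem 13 is the same as in the universal approximation theorem of Leshno et al. [21].

Several of our ingredients are classical. Eliminating ridge functions by directional derivatives or differences is standard; see Diaconis and Shahshahani [5] and Buhmann and Pinkus [4]. That argument needs function values at points that depend on the unknown directions, which a fixed finite data set does not supply. That three projections suffice for hardness is familiar from discrete tomography [12]. Lemma 8 is the argument of Ehlich and Zeller [7], as used by Nisan and Szegedy [22].

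## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$. The *ramp* is $[t]_+=\max(0,t)$. The *step* $\chi(t)$ equals $1$ for $t>0$ and $0$ otherwise. For a sequence $\varphi$, let $\Delta\varphi(\nu)=\varphi(\nu+1)-\varphi(\nu)$. The *maximum error* of $f$ is $\max_i|f(\mathbf x_i)-y_i|$, and $\mathrm{opt}$ is its infimum over all $k$-term models.

**Randomized Reductions.** Our randomized reductions run in polynomial time and always map yes-instances to yes-instances. They map no-instances to no-instances with probability at least $2/3$. A polynomial-time algorithm for a problem that is NP-hard in this sense implies $\mathrm{NP}\subseteq\mathrm{coRP}$.

**Tame Profiles.** A *profile class* is a non-empty set $\mathcal G$ that contains $t\mapsto ag(ct+b)+a_0$ for all $g\in\mathcal G$ and all reals $a,a_0,b,c$. Let $\mathcal H_m$ be the set of functions
$$s\mapsto as+g_1(s)+\dots+g_m(s),\qquad a\in\mathbb R,\ g_j\in\mathcal G.$$
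We call $\mathcal G$ *tame* if there is an integer polynomial $\pi_0$ such that, for all $m$:

- (T1) for each $e\in\mathcal H_m$, the set $\{e>0\}$ is a union of at most $Z(m)=2^{\pi_0(m)}$ intervals;
- (T2) the family of these sets has VC dimension at most $\pi_0(m)$.

We call $\mathcal G$ *strongly tame* if (T1) holds with $Z(m)=\pi_0(m)$. A strongly tame class is tame, since unions of $Z$ intervals have VC dimension $2Z$.

**Pfaffian Functions.** A *Pfaffian chain* of length $r\ge1$ is a sequence of analytic functions $f_1,\dots,f_r$ on $\mathbb R$ with $f_i'=P_i(t,f_1,\dots,f_i)$ for polynomials $P_i$.  A *Pfaffian function* has the form $P(t,f_1,\dots,f_r)$ for a polynomial $P$. It is *rational Pfaffian* if $P$ and all $P_i$ have rational coefficients and all $f_i(0)$ are rational. We use three facts, in which $D\ge2$ bounds the degrees of $P$ and the $P_i$.

- (P1) A nonzero Pfaffian function has at most $2^{O(r^2)}D^{O(r)}$ real zeros [18, 11].
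- (P2) Each of these zeros has multiplicity at most $2^{O(r^2)}D^{O(r)}$ [10, 11].
- (P3) For a fixed Pfaffian function $\sigma$, the sets $\{s: as+a_0+\sum_{j=1}^m a_j\sigma(c_js+b_j)>0\}$, with all parameters real, have VC dimension polynomial in $m$ [17].

**Geometry of Ridge Sums.** Let $G=R_1+\dots+R_m$ be a function on $\mathbb R^2$, where $R_j$ is invariant under translation by $\mathbf z_j$. The difference operator along $\mathbf z_j$ annihilates $R_j$, and these operators commute. Hence, for all $\mathbf y\in\mathbb R^2$,

$$\sum_{T\subseteq[m]}(-1)^{m-|T|}\,G\Big(\mathbf y+\sum_{j\in T}\mathbf z_j\Big)=0.\tag{1}$$

## 3 NP-Hardness for Three Dimensions

This section contains our main reduction.

**Theorem 1.** *Let $\mathcal G$ be a tame profile class such that the step or the ramp is a pointwise limit of members of $\mathcal G$. For $d=3$, it is NP-hard under randomized reductions to distinguish $\mathrm{opt}=0$ from $\mathrm{opt}\ge1/4$, and to solve Ridge-Fit($\mathcal G$) with $\gamma=1/16$. If $\mathcal G$ is strongly tame, the reduction is deterministic. In the case of the step, all labels lie in $\{0,\dots,k\}$.*

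We reduce from the following problem, which Hulett, Will, and Woeginger [15] proved to be strongly NP-complete.

> **Distinct Numerical Matching (DNM)**
>
> **Input:** Three sets $S_1,S_2,S_3$, each consisting of $k$ distinct positive integers.
>
> **Question:** Are there enumerations $\alpha_1,\dots,\alpha_k$ of $S_1$ and $\beta_1,\dots,\beta_k$ of $S_2$ with $S_3=\{\alpha_j+\beta_j: j\in[k]\}$?

Let $M$ be the largest number in the instance, and put $m=2k$.

**Three Planes.** All data points lie on the planes parameterized by
$$\iota_1(u,v)=(u,v,0),\qquad \iota_2(u,v)=(u,0,v),\qquad \iota_3(u,v)=(u,v,v).$$
Given a function $\psi\colon\mathbb R\to\mathbb R$, the *target* on plane $\ell\in[3]$ is
$$F_\ell(u,v)=\sum_{\alpha\in S_\ell}\psi(u+\alpha v).$$
A solution of the DNM instance gives a function that meets all three targets:
$$f^*(\mathbf x)=\sum_{j=1}^k\psi(x_1+\alpha_jx_2+\beta_jx_3)\quad\text{satisfies}\quad f^*\circ\iota_\ell=F_\ell\ \text{ for all }\ell\in[3].\tag{2}$$
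For the converse, we only track directions.

**Definition 2.** Let $\mathbf w\in\mathbb R^3$ and write $\mathbf w\cdot\iota_\ell(u,v)=pu+q_\ell v$. We call $\mathbf w$ *aligned* with $(\ell,\alpha)$ if $|q_\ell-\alpha p|<|p|/4$.

**Lemma 3.** *Let $\mathbf w_1,\dots,\mathbf w_k\in\mathbb R^3$. If for all $\ell\in[3]$ and $\alpha\in S_\ell$ some $\mathbf w_j$ is aligned with $(\ell,\alpha)$, then the DNM instance has a solution.*

*Proof.* An aligned vector has $p\ne0$ and $|q_\ell/p-\alpha|<1/4$. On each plane, it is therefore aligned with at most one integer. There are $k$ vectors and $|S_\ell|=k$, so alignment is a bijection between $[k]$ and $S_\ell$ for each $\ell$.

Let $\mathbf w_j$ correspond to $\alpha_j\in S_1$, $\beta_j\in S_2$, and $\zeta_j\in S_3$. Since $q_3=q_1+q_2$, we get $|\alpha_j+\beta_j-\zeta_j|<3/4$. These numbers are integers, so $\alpha_j+\beta_j=\zeta_j$. ∎

Now fix $\ell$ and $\alpha\in S_\ell$. On plane $\ell$, we use the coordinates $(t,v)$ with $t=u+\alpha v$. The *residual* of a $k$-term model $f$ is
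$$e(t,v)=f(\iota_\ell(t-\alpha v,v))-F_\ell(t-\alpha v,v).$$

**Observation 4.** *If no direction of $f$ is aligned with $(\ell,\alpha)$, then*
$$e(t,v)+\psi(t)=\sum_{j=1}^mR_j(t,v),$$
*where each $R_j$ is constant on all lines with direction $(1,\lambda_j)$ for some $\lambda_j\in[-4,4]$.*

Indeed, take as the $R_j$ the $k$ terms of $f$, the negatives of the $k-1$ other terms of $F_\ell$, and the zero function. Each is a function of $pt+(q-\alpha p)v$ for some $p,q$ with $|q-\alpha p|\ge|p|/4$. If $p=0$, take $\lambda_j=0$. Otherwise, take $\lambda_j=-p/(q-\alpha p)$.

**Direction Gadget.** We now describe data that force alignment with $(\ell,\alpha)$. The gadget depends on an integer $N\ge m$, polynomial in $k$, and on a rational spacing $h$. We put
$$L=2N+1,\qquad Z=Z(m),\qquad K=6(2L)^m+1,\qquad\delta=\frac1{4L},$$
and require
$$0<h\le h_0:=\frac{1}{100\,mZKL}.$$
Note that $h_0$ has polynomial bit-length and that $(N+1)h<1$. We assume that $\psi$ belongs to $\mathcal G$ or is a multiple of the step or the ramp.

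A finite set $V\subset[1,2]\cap\mathbb Q$ is a *test set* if the following holds for every function in $\mathcal H_m$: if it is nonpositive on $V$, then it is positive on a subset of $[1,2]$ of measure at most $\delta$.

**Lemma 5.** *If $\mathcal G$ is strongly tame, a test set can be computed in polynomial time. If $\mathcal G$ is tame, a polynomial-time randomized algorithm outputs a test set with probability at least $2/3$.*

*Proof.* In the first case, let $Q=4LZ$ and $V=\{1+i/Q:0\le i\le Q\}$. A subinterval of $[1,2]$ that avoids $V$ has length at most $1/Q$. A union of $Z$ such intervals has measure at most $Z/Q=\delta$.

In the second case, let $Q$ be the least power of two with $Q\ge2Z/\delta$, and let $\Gamma=\{1+i/Q:0\le i<Q\}$. Its elements have polynomial bit-length. A union of at most $Z$ subintervals of $[1,2]$ with measure greater than $\delta$ contains more than $\delta Q-Z\ge\delta Q/2$ points of $\Gamma$.

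We apply the $\varepsilon$-net theorem [14] to the uniform distribution on $\Gamma$. For a family of VC dimension at most $\pi_0(m)$, it states that $O(\pi_0(m)\delta^{-1}\log\delta^{-1})$ independent samples meet every member of mass at least $\delta/2$, with probability at least $2/3$. Such a sample is a test set. ∎

The *direction gadget* for $(\ell,\alpha)$ consists of the points
$$\iota_\ell(\nu h-\alpha v,\,v)\quad\text{with labels}\quad F_\ell(\nu h-\alpha v,\,v),\qquad \nu\in\{-N,\dots,N\},\ v\in V.$$
Thus, it samples $L$ parallel segments $t=\nu h$ that lie very close to each other.

We call $\psi$ *$\varepsilon$-far* if no polynomial $P$ of degree less than $m$ satisfies $|P(\nu)-\psi(\nu h)|\le4\varepsilon/3$ for all integers $\nu\in[-N,N]$.

**Lemma 6.** *Let $\varepsilon>0$, let $V$ be a test set, and let $\psi$ be $\varepsilon$-far. If a $k$-term model $f$ has maximum error at most $\varepsilon$ on the gadget for $(\ell,\alpha)$, then one of its directions is aligned with $(\ell,\alpha)$.*

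*Proof.* Suppose that no direction is aligned. We find a short window in which the residual is almost constant along each segment, and then apply (1) inside this window.

First, let $e_\nu(v)=e(\nu h,v)$. We claim that $e_\nu$ agrees on $[1,2]$ with a member of $\mathcal H_m$. If $\psi\in\mathcal G$, it is a sum of $2k$ members of $\mathcal G$. Otherwise, consider the argument $\nu h+(\alpha'-\alpha)v$ of a term of the target. It is constant for $\alpha'=\alpha$. It has constant sign for $\alpha'\ne\alpha$, since $|\nu h|<1\le|\alpha'-\alpha|v$. So the target is affine on the segment, and the claim follows.

Call $v\in[1,2]$ *good* if $|e_\nu(v)|\le\varepsilon$ for all $\nu$. The $2L$ functions $\pm e_\nu-\varepsilon$ are nonpositive on $V$. Hence, the good points have measure at least $1-2L\delta=1/2$.

Next, put $\eta=\varepsilon/(3(2L)^m)$, and call the $K$ multiples of $\eta$ in $[-\varepsilon,\varepsilon]$ *levels*. By (T1), for each $\nu$ and each level $y$, the sets $\{e_\nu>y\}$ and $\{e_\nu<y\}$ are unions of at most $Z$ intervals. The endpoints of all these intervals cut $[1,2]$ into at most $4ZKL+1\le5ZKL$ open intervals. On each of them, the sign of $e_\nu-y$ is constant for all $\nu$ and all levels $y$.

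Since $\pm\varepsilon$ are levels, each of these open intervals consists entirely of good points or contains none. So there is an interval $J$ of good points with length at least $1/(10ZKL)$, on which each $e_\nu$ varies by at most $\eta$. Let $v_0$ be its midpoint. As $4mh<1/(20ZKL)$, we have $[v_0-4mh,\,v_0+4mh]\subseteq J$.

Now let $G(t,v)=e(t,v)+\psi(t)$ and $\varphi(\nu)=G(\nu h,v_0)$. By Observation 4, identity (1) holds for $G$ with $\mathbf z_j=(h,\lambda_jh)$. For $-N\le\nu\le N-m$, it reads
$$\sum_{T\subseteq[m]}(-1)^{m-|T|}\,G\Big((\nu+|T|)h,\ v_0+h\sum_{j\in T}\lambda_j\Big)=0.$$
Every point in this sum lies on one of the $L$ segments and has its second coordinate in $J$. The value of $G$ there differs from $\varphi(\nu+|T|)$ by at most $\eta$. Therefore,
$$|\Delta^m\varphi(\nu)|\le2^m\eta.$$

Finally, let $P$ be the polynomial of degree less than $m$ that agrees with $\varphi$ at $-N,\dots,-N+m-1$. The differences of $\varphi-P$ of orders $0,\dots,m-1$ vanish at $-N$, and its $m$-th difference is $\Delta^m\varphi$. Summing $m$ times, each time over at most $L$ terms, gives
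$$|\varphi(\nu)-P(\nu)|\le L^m2^m\eta=\varepsilon/3\qquad\text{for all }|\nu|\le N.$$
Since $v_0$ is good, $|\varphi(\nu)-\psi(\nu h)|\le\varepsilon$. This contradicts that $\psi$ is $\varepsilon$-far. ∎

**Global Construction.** The data set is the union of the $3k$ direction gadgets for $\ell\in[3]$ and $\alpha\in S_\ell$, all built from the same $V$. It has at most $3kL|V|$ points. Combining (2) with Lemmas 3 and 6 yields the following.

**Lemma 7.** *If the DNM instance has a solution, then $f^*$ fits the data exactly. Conversely, suppose that $V$ is a test set and $\psi$ is $\varepsilon$-far. If some $k$-term model has maximum error at most $\varepsilon$, then the DNM instance has a solution.*

It remains to show that the step and the ramp are far from polynomials.

**Lemma 8.** *Let $I$ be an interval with integer endpoints that contains $0$ and $1$. If a polynomial $P$ of degree less than $m$ satisfies $|P(\nu)-\chi(\nu)|\le1/3$ at all integers $\nu\in I$, then $I$ has length at most $6m^2$.*

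*Proof.* Let $c=\max_I|P'|$. Then $c\ge P(1)-P(0)\ge1/3$. Every point of $I$ is within $1/2$ of an integer in $I$, so $|P-1/2|\le5/6+c/2$ on $I$. Markov's inequality for the derivative of a polynomial gives
$$c\le\frac{2m^2}{|I|}\Big(\frac56+\frac c2\Big)\le\frac{6cm^2}{|I|}.\qquad∎$$

We can now complete the reduction.

*Proof of Theorem 1.* Choose $N=4m^2$ and $h=h_0$, and obtain $V$ from Lemma 5. Let $\psi=\chi$ in the case of the step, and $\psi(t)=(2/h)[t]_+$ in the case of the ramp. The data are rational and computable in polynomial time. For the step, the labels lie in $\{0,\dots,k\}$.

We check that $\psi$ is $\frac14$-far. For the step, this is Lemma 8, since $2N>6m^2$. For the ramp, suppose that $P(\nu)$ is within $1/3$ of $\psi(\nu h)=2[\nu]_+$ for $|\nu|\le N$. Then $(P(\nu)-P(\nu-1))/2$ is within $1/3$ of $\chi(\nu)$ for $-N+1\le\nu\le N$. This contradicts Lemma 8, since $2N-1>6m^2$.

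Suppose that the DNM instance has a solution. In $f^*$, replace $\psi$ by members of $\mathcal G$ that converge to it pointwise. As the data set is finite, the maximum errors of the resulting models tend to zero. Thus $\mathrm{opt}=0$, and some model has squared error at most $1/16$.

Suppose that there is no solution and that $V$ is a test set. By Lemma 7, every model has maximum error greater than $1/4$, and hence squared error greater than $1/16$. ∎

## 4 Hardness Results for Splines and Smooth Activations

We now verify the hypotheses of Theorem 1 for concrete classes. We begin with projection pursuit regression. Let $\mathcal S_q$ be the class of twice continuously differentiable cubic splines with at most $q$ freely placed knots.

**Corollary 9.** *For every $q\ge4$, Ridge-Fit($\mathcal S_q$) is NP-hard for $d=3$, even if $\gamma=0$.*

*Proof.* A member of $\mathcal H_m$ is continuous and has at most $mq+1$ cubic pieces, so $\mathcal S_q$ is strongly tame. The normalized integral of a quadratic B-spline on $[0,h]$ has four knots. It equals $0$ for $t\le0$ and $1$ for $t\ge h$. Letting $h\to0$ shows that the step is a pointwise limit.

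At the data points, every argument of $\psi$ is either a multiple of $h$ or has absolute value at least $1-Nh>h$. The spline agrees with the step at all such arguments. So in a yes-instance the fit is exact. ∎

For activations, the required limits are immediate. If $\sigma$ has distinct finite limits at $\pm\infty$, then
$$\frac{\sigma(ct-\sqrt c)-\sigma(-\infty)}{\sigma(\infty)-\sigma(-\infty)}\to\chi(t)\qquad\text{as }c\to\infty.$$
This applies to the logistic function, tanh, arctan, and erf. If $\sigma(t)/t$ tends to $1$ at $+\infty$ and to $0$ at $-\infty$, then $\sigma(ct)/c\to[t]_+$. This applies to softplus, SiLU, and GELU.

**Corollary 10.** *For $\sigma\in\{\arctan,\mathrm{erf},\mathrm{GELU}\}$, Ridge-Fit($\mathcal G_\sigma$) is NP-hard for $d=3$.*

*Proof.* We show strong tameness. Let $e\in\mathcal H_m$. By Rolle's theorem, it suffices to show that $e'$ or $e''$ vanishes identically or has polynomially many zeros. For arctan, $e'$ is a rational function whose numerator has degree at most $2m$.

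For erf and GELU, we use Wronskians as in [19]. The second derivative of $\sigma$ is a polynomial of degree at most two times a Gaussian. So if $e''\neq0$, it is a combination of at most $m$ linearly independent functions $P_j\exp(R_j)$, with polynomials $P_j,R_j$ of degree at most two.

The Wronskian of the first $j$ of these functions is an exponential times a nonzero polynomial of degree $O(m^2)$. Together, these Wronskians have $O(m^3)$ real zeros. On an interval where none of them vanishes, a nontrivial combination has fewer than $m$ zeros [23]. Hence, $e''$ has $O(m^4)$ zeros. ∎

**Lemma 11.** *If $\sigma$ is Pfaffian, then $\mathcal G_\sigma$ is tame.*

*Proof.* Let $\sigma$ have a chain of length $r$. Concatenating $m$ affinely reparameterized copies gives a chain of length $rm$ and bounded degree. A member of $\mathcal H_m$ is a polynomial of bounded degree in $s$ and this chain. By (P1), it vanishes identically or has $2^{O(m^2)}$ zeros, which gives (T1). Condition (T2) is (P3). ∎

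**Corollary 12.** *If $\sigma$ is the logistic function, tanh, softplus, or SiLU, then Ridge-Fit($\mathcal G_\sigma$) is NP-hard under randomized reductions for $d=3$.*

*Proof.* The logistic function $f_1$ satisfies $f_1'=f_1(1-f_1)$, and $\tanh'=1-\tanh^2$. Softplus has derivative $f_1$, and SiLU equals $tf_1(t)$. So all four are Pfaffian, and Lemma 11 and Theorem 1 apply. ∎

## 5 A Dichotomy for Pfaffian Activations

So far, we have used the behavior of $\sigma$ at infinity. We now show that hardness needs only that $\sigma$ is not a polynomial. This also covers, for example, $e^t$, $e^{-t^2}$, and $t+\tanh t$.

**Theorem 13.** *Let $\sigma$ be rational Pfaffian and let $d\ge3$ be fixed. If $\sigma$ is a polynomial, then Ridge-Fit($\mathcal G_\sigma$) is in P. Otherwise, it is NP-hard under randomized reductions.*

*Proof.* We first collect some facts about the derivatives of $\sigma$. Repeated differentiation writes $\sigma^{(\mu)}$ as a polynomial of degree $O(\mu)$ in $t$ and the chain. Its coefficients have polynomial bit-length and a common denominator of size $2^{O(\mu)}$. As the chain has fixed length, this polynomial can be computed in time polynomial in $\mu$. Hence, $\sigma^{(\mu)}(0)$ is a polynomial-time computable rational number with denominator $2^{O(\mu)}$.

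Suppose that $\sigma$ is a polynomial of degree $q$. Its coefficients are then rational. All neurons lie in a vector space of constant dimension $R=\binom{q+d}{d}$. Passing to a basis among the neurons shows that we may assume $k\le R$. The question is then whether one polynomial inequality, of constant degree and in a constant number of real variables, has a solution. This is decidable in polynomial time [24].

Now suppose that $\sigma$ is not a polynomial. Fix a rational $\rho>0$ such that the Taylor series of $\sigma$ at $0$ has radius of convergence greater than $2\rho$. By the denominator bound and Cauchy's estimates, there is an integer $C$ such that, for all $\mu\ge1$,

- $\sigma^{(\mu)}(0)=0$ or $|\sigma^{(\mu)}(0)|\ge C^{-\mu}$, and
- $|\sigma^{(\mu)}|\le\mu!\,C^\mu$ on $[-\rho,\rho]$.

Moreover, $O(b)$ terms of the Taylor series evaluate $\sigma$ on $[-\rho,\rho]$ to precision $2^{-b}$.

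Given a DNM instance, let $N\ge m$ be minimal with $\sigma^{(N)}(0)\ne0$. Subtracting from $\sigma$ its Taylor polynomial of degree $m-1$ leaves a nonzero Pfaffian function. It has the same chain, has degree $O(m)$, and vanishes to order exactly $N$ at $0$. By (P2), $N$ is polynomial in $k$, so it can be found in polynomial time.

Put $c=\rho/(3M)$ and $\psi(t)=\sigma(ct)$, so that $\psi\in\mathcal G_\sigma$. Choose a positive rational $h\le h_0$ of polynomial bit-length with
$$cNh\,(N+1)!\,C^{N+1}\le C^{-N}/2.$$
Then $|\sigma^{(N)}|\ge C^{-N}/2$ on $[0,cNh]$. By the mean value theorem for differences, the $N$-th difference of the sequence $\psi(0),\psi(h),\dots,\psi(Nh)$ has absolute value at least $(ch/C)^N/2$.

Let $\varepsilon=\frac14\big(ch/(2C)\big)^N$. A sequence within $4\varepsilon/3$ of a polynomial of degree less than $m\le N$ has $N$-th difference at most $2^N\cdot4\varepsilon/3=(ch/C)^N/3$ in absolute value. Therefore, $\psi$ is $\varepsilon$-far.

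We build the data set of Section 3, using Lemma 11, and let $n$ be its size. At the data points, every argument of $\psi$ has absolute value at most $1+2M\le3M$. So $\sigma$ is evaluated only on $[-\rho,\rho]$. We round the labels to rationals with error at most $\varepsilon/(2n)$ and set $\gamma=\varepsilon^2/4$. All of this takes polynomial time.

In a yes-instance, $f^*$ is a $k$-term model with squared error at most $\varepsilon^2/(4n)\le\gamma$. Conversely, a model with squared error at most $\gamma$ is within $\varepsilon/2$ of each rounded label, and so within $\varepsilon$ of each exact label. If $V$ is a test set, Lemma 7 yields a solution of the DNM instance. ∎

## 6 Hardness for Lipschitz Profiles

Projection pursuit is often posed nonparametrically, with a smoothness bound in place of a parametric family. In this section, a *Lipschitz model* is a $k$-term model with $1$-Lipschitz profiles and $\|\mathbf w_j\|_2\le1$. Such profiles can change sign arbitrarily often, so we need a different direction gadget.

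**Theorem 14.** *For Lipschitz models and $d=3$, it is NP-hard to distinguish $\mathrm{opt}\le2^{-k}\varepsilon/n$ from $\mathrm{opt}\ge\varepsilon$, where $\varepsilon\ge1/\mathrm{poly}(k)$ is part of the input. In particular, least-squares fitting of Lipschitz models is NP-hard.*

*Proof.* Since DNM is strongly NP-complete, we may assume that $M$ is polynomial in $k$. Put
$$\omega=20000\,kM^2,\quad \kappa=2\pi\omega,\quad A=\frac1{20M\omega},\quad\varepsilon=\frac A8,\quad\psi(t)=A\cos(\kappa t).$$
For each $\ell\in[3]$ and $\alpha\in S_\ell$, consider the square $B=[0,1]\times[1,2]$ in the coordinates $(t,v)$. We place data on the grid in $B$ with spacing $\varepsilon/(8kM)$. The labels are the values of $F_\ell$, rounded with error at most $2^{-k}\varepsilon/n$. There are polynomially many points.

The function $\psi$ has Lipschitz constant $\pi/(10M)$, and $\|(1,\alpha_j,\beta_j)\|_2\le\sqrt3M$. So in a yes-instance, $f^*$ is a Lipschitz model after normalizing its directions. Its only error is the rounding.

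Conversely, let $f$ be a Lipschitz model with maximum error at most $\varepsilon$. Fix $(\ell,\alpha)$ and suppose that no direction of $f$ is aligned with it. With respect to the maximum norm in $(t,v)$, every term of $f$ and of $F_\ell$ is $4M$-Lipschitz. Thus, the residual $e$ is $8kM$-Lipschitz. It is at most $3\varepsilon/2$ in absolute value on the grid, so $|e|\le2\varepsilon$ on $B$.

Let $W(t,v)=\sin^2(\pi t)\sin^2(\pi v)$ and define
$$\Lambda(G)=\int_B G(t,v)\cos(\kappa t)\,W(t,v)\,dt\,dv.$$
Since $\omega\ge2$ is an integer, orthogonality of the cosines gives $\Lambda(1)=0$ and $\Lambda(\psi)=A/8$. Since $\int_BW=1/4$, we also have $|\Lambda(e)|\le\varepsilon/2=A/16$.

Consider a term $R_j$ from Observation 4, and let $D=\partial_t+\lambda_j\partial_v$. Then $DR_j=0$ almost everywhere. Subtracting a constant does not change $\Lambda(R_j)$, so we may assume $|R_j|\le2M$ on $B$. The function
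$$\Phi=\kappa^{-1}\sin(\kappa t)\,W+\kappa^{-2}\cos(\kappa t)\,DW$$
vanishes on the boundary of $B$ and satisfies $D\Phi=\cos(\kappa t)\,(W+\kappa^{-2}D^2W)$. Integration by parts gives $\int_BR_j\,D\Phi=0$.

All second partial derivatives of $W$ are bounded by $2\pi^2$ and $|\lambda_j|\le4$, so $|D^2W|\le50\pi^2$. Consequently,
$$|\Lambda(R_j)|\le\kappa^{-2}\cdot2M\cdot50\pi^2=\frac{25M}{\omega^2}.$$
Applying $\Lambda$ to $\psi=\sum_{j=1}^mR_j-e$ yields
$$\frac A8\le\frac{50kM}{\omega^2}+\frac A{16}=\frac A{20}+\frac A{16},$$
a contradiction. So every pair $(\ell,\alpha)$ has an aligned direction, and Lemma 3 gives a solution of the DNM instance.

For least squares, the threshold $\gamma=\varepsilon^2$ separates the two cases. ∎

## 7 Conclusion

We showed that fitting sums of ridge functions is hard in three dimensions, for learned profiles as well as for smooth activations. The reductions force only the directions of the terms, which is why they apply to so many profiles at once. Three questions remain open:

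- Does the dichotomy of Theorem 13 extend to $d=2$? Our three planes need a third coordinate.
- Can the reduction for the logistic function be made deterministic? It would suffice to show that a univariate logistic network, plus a linear term, has polynomially many sign changes.
- Does hardness persist for these profiles if the model may use $Ck$ terms for a large constant $C$?
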